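\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\Yh}{\widehat{Y}}

\numberwithin{equation}{section}

\title{Delta operators and the $e$-positivity of vertical strip LLT polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that $\Delta'_f\big(G[X/(1-t)]\big)$ becomes $e$-positive after the substitution $q\mapsto q+1$, for every vertical strip LLT polynomial $G$ and every monomial positive symmetric function $f$. The case $f=1$, $t=0$ is a theorem of D'Adderio. If the strips start on a common diagonal, the same holds for $\Delta'_fG$ itself. In particular it holds for $\Delta'_fe_n$ and $\Delta_fe_n$, which proves a conjecture of Iraci and Romero for all hook shapes.

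The proof is a subtraction-free algorithm in the double Dyck path algebra. We also show that the corresponding statement for nonsymmetric $f$ is false.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Following conjectures in \cite{Ber}, \cite{AP} and \cite{GHQR}, D'Adderio proved in \cite{DA} that the coefficients of a vertical strip LLT polynomial in the elementary basis lie in $\N[q-1]$. Alexandersson and Sulzgruber \cite{AS} then proved a formula for these coefficients in terms of orientations. Alexandersson and Dai \cite{AD} have recently refined that formula and extended it to circular graphs.

Much of the interest in this property comes from the Delta operators $\Delta_f$ and $\Delta'_f$ of \cite{BGHT}. The results above apply to them once a positive expansion in vertical strip LLT polynomials is known, as it is for $\nabla^me_n$ \cite{CM,Mel} and for $\Delta'_{e_k}e_n$ \cite{DM}. For general $f$, Iraci and Romero conjectured in \cite[Conjecture~13.1]{IR} that $\Delta_f\Xi s_\lambda$ is $e$-positive after $q\mapsto q+1$ whenever $f$ is monomial positive. Here $\Xi$ is an operator, recalled in Section~\ref{sec:cons}, that fixes $e_n$. They proved $e$-positivity at $t=1$, and at $t=0$ there is a Hall--Littlewood expansion of $\Delta'_{s_\gamma}e_n$ \cite{HRS}. As far as we know, the conjecture was open even for $\Delta_{s_\gamma}e_n$.

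Our main result, Theorem~\ref{thm:main}, extends D'Adderio's theorem to all these operators. Let $f$ be monomial positive, let $G$ be any vertical strip LLT polynomial, and let $H$ be one whose strips start on a common diagonal, for instance $H=1$ or $H=e_n$. Then the coefficients of
\[
\Delta'_f\Big(H[X]\;G\Big[\frac{X}{1-t}\Big]\Big)\qquad\text{and}\qquad \Delta_f\Big(H[X]\;G\Big[\frac{X}{1-t}\Big]\Big)
\]
in the elementary basis lie in $\N[q-1][[t]]$, and they lie in $\N[q-1,t]$ if $G=1$. Setting $f=H=1$ and $t=0$ gives back the theorem of \cite{DA}. Setting $G=1$ and $H=e_n$ gives the conjecture of Iraci and Romero for every $f$ and every hook $\lambda$.

The argument of \cite{DA} takes place in the part of the Dyck path algebra that does not involve $t$. We use in addition the operators $z_i$ of Carlsson, Gorsky and Mellit \cite{CGM}. Moving a Delta operator through a path operator produces monomials in the $z_i$, and we remove these one variable at a time, in a way inspired by the sweeping process of Mellit \cite{Mel}. This creates negative powers of $q$. They cannot be ignored, because $qp\in\N[q-1]$ does not imply $p\in\N[q-1]$ for a polynomial $p$. To cancel them we prove a quantitative form of the key lemma of \cite{DA}.

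Two natural strengthenings of the theorem are false: $G[X/(1-t)]$ cannot be replaced by $G[X]$, and the contributions of the single monomials of $f$ to $\Delta'_fe_n$ need not be positive. We do not settle the conjecture of Iraci and Romero for shapes other than hooks.

\medskip

Sections~\ref{sec:not} and \ref{sec:LLT} fix the notation. Section~\ref{sec:alg} states the facts about the Dyck path algebra that we take from the literature. Section~\ref{sec:path} contains the estimates on powers of $q$, and Section~\ref{sec:pos} the proof of the theorem. Applications and counterexamples are in Section~\ref{sec:cons}.

\section{Symmetric function notation}\label{sec:not}

Our reference for symmetric functions and plethystic notation is \cite{Hag}. We write $\Lambda$ for the algebra of symmetric functions in $X=x_1+x_2+\cdots$ over $\mathbb{Q}(q,t)$, with its bases $e_\lambda$, $m_\lambda$, $p_\lambda$, $s_\lambda$, and we set $e_n=0$ for $n<0$. Throughout,
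\[
u:=q-1,
\]
so that $q\in\N[u]$. For a statement $A$, we let $\chi(A)$ be $1$ if $A$ holds and $0$ otherwise.

Let $\Ht_\mu$ be the modified Macdonald polynomials, and let $B_\mu=\sum_i\sum_{j=1}^{\mu_i}t^{i-1}q^{j-1}$. The \emph{Delta operators} are defined by
\[
\Delta_f\Ht_\mu=f[B_\mu]\Ht_\mu,\qquad \Delta'_f\Ht_\mu=f[B_\mu-1]\Ht_\mu .
\]
In degree $n\geq1$ we have $\nabla=\Delta_{e_n}=\Delta'_{e_{n-1}}$. For a single variable $z$,
\begin{equation}\label{eq:branch}
m_\gamma[X+z]=\sum_c z^c\,m_{\gamma\setminus c}[X],
\end{equation}
where $c$ runs over $0$ and the distinct parts of $\gamma$, and $\gamma\setminus c$ is $\gamma$ with one part $c$ removed.

\begin{definition}
A symmetric function is \emph{monomial positive} if it is an $\N[q,t]$-combination of the $m_\gamma$. It is \emph{shifted $e$-positive} if its coefficients in the basis $e_\lambda$, expanded as power series in $t$, lie in $\N[u][[t]]$.
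\end{definition}

For polynomial coefficients, the second condition is $e$-positivity after $q\mapsto q+1$.

\section{Vertical strip LLT polynomials}\label{sec:LLT}

A \emph{path} of size $n$ is a lattice path $P$ from $(0,0)$ to $(n,n)$ with north, diagonal and east steps that stays weakly above the line $y=x$ and has no diagonal step on that line. For $1\leq i<j\leq n$, consider the unit square in column $i$ and row $j$. The pair $(i,j)$ is \emph{attacking} if this square lies below $P$, and \emph{strict} if a diagonal step of $P$ crosses it. Set
\[
G_P[X]:=\sum_{w}q^{\#\{(i,j)\text{ attacking}\,:\,w_i<w_j\}}\,x_{w_1}\cdots x_{w_n},
\]
where $w$ runs over the words in positive integers with $w_i<w_j$ for every strict pair $(i,j)$. The empty path gives $G_P=1$.

The $G_P$ are exactly the LLT polynomials \cite{LLT} of tuples of vertical strips; see \cite[Section~2]{DA} or \cite{AS}. The north steps of $P$ correspond to the bottom cells of the strips.

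\begin{definition}
We call $P$ and $G_P$ \emph{aligned} if the north steps of $P$ precede all its other steps.
\end{definition}

This is the case when the bottom cells of all the strips have the same content. In particular $e_n$, which comes from a single strip, is aligned.

\section{Dyck path algebra operators}\label{sec:alg}

Let $V_k=\Lambda[y_1,\dots,y_k]$. By \emph{degree} we always mean the total degree in $X$ and the $y_i$. The operators of Carlsson and Mellit \cite{CM} act on $F\in V_k$ by
\begin{align*}
T_iF&=\frac{uy_iF+(y_{i+1}-qy_i)\,F|_{y_i\leftrightarrow y_{i+1}}}{y_{i+1}-y_i}\in V_k &&(1\leq i<k),\\
d_+F&=T_1\cdots T_k\big(F[X+uy_{k+1}]\big)\in V_{k+1},\\
d_-F&=-F[X-uy_k]\sum_{i\geq0}(-1/y_k)^ie_i[X]\,\Big|_{y_k^{-1}}\in V_{k-1} &&(k\geq1).
\end{align*}
Here $T_i$ is normalized so that $T_i1=1$ and $(T_i-1)(T_i+q)=0$. For $k\geq1$ the operator $\varphi$ on $V_k$ is defined by
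\begin{equation}\label{eq:phi}
d_-d_+=d_+d_-+u\varphi .
\end{equation}
The operators $T_i$ and $d_+$ preserve the degree, while $d_-$ and $\varphi$ raise it by one. We need two normalizations of the inverse of $T_i$, and a name for certain products:
\[
R_i:=T_i^{-1},\qquad S_i:=qR_i,\qquad \sigma_j:=R_{j-1}\cdots R_2R_1\quad(\sigma_1=1).
\]
The next proposition is \cite[Section~3 and Lemma~5.1]{DA}, rewritten in terms of the $S_i$. The relations come from \cite{CM,CGM}.

\begin{proposition}\label{prop:rel}
The $S_i$ satisfy the braid relations and $S_i^2=uS_i+q$. On $V_k$ we have
\begin{align}
&d_-S_i=S_id_-,\quad \varphi S_i=S_{i+1}\varphi\quad(i\leq k-2),\qquad d_+S_i=S_{i+1}d_+\quad(i\leq k-1),\label{eq:pass}\\
&d_-^2S_{k-1}=qd_-^2,\qquad \varphi d_-S_{k-1}=d_-\varphi,\qquad \varphi^2S_{k-1}=S_1\varphi^2\qquad(k\geq2),\label{eq:minus}\\
&S_1d_+^2=qd_+^2\quad(k\geq0),\qquad S_1d_+\varphi=\varphi d_+\quad(k\geq1).\label{eq:plus}
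\end{align}
On $V_1$, the operator $\varphi$ is multiplication by $-y_1$. On $V_0$, the operator $d_-\varphi^md_+$ is multiplication by $e_{m+1}$.
\end{proposition}

The operators $z_i$ below are those of the polynomial representation of the algebra $\mathbb{B}_{q,t}$ in \cite[Section~3]{CGM}, where \eqref{eq:star} appears as the formula for $d_+^*=q^{-k}z_1d_+$ at $k=0$. The extension of the Delta operators is in \cite[Section~2]{GGS}.

\begin{proposition}\label{prop:z}
There are commuting, degree preserving operators $z_1,\dots,z_k$ on $V_k$ such that $z_j$ commutes with $S_i$ for $j\neq i,i+1$, and on $V_k$
\begin{align}
&z_i=S_iz_{i+1}R_i,\qquad z_id_-=d_-z_i,\qquad z_{i+1}\varphi=\varphi z_i&&(i\leq k-1),\label{eq:z}\\
&z_{i+1}d_+=d_+z_i&&(i\leq k),\label{eq:zplus}\\
&z_1(qd_+d_--d_-d_+)=qt\,(d_+d_--d_-d_+)z_k&&(k\geq1),\label{eq:CGM}\\
&z_1d_+g=g[X+uty_1]&&(g\in V_0).\label{eq:star}
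\end{align}
The operators $\Delta_{p_m}$ on $V_0$ extend to commuting, degree preserving operators on all the $V_k$. These commute with $T_i$, $z_i$ and $d_-$, and they satisfy $\Delta_{p_m}d_+=d_+\Delta_{p_m}+z_1^md_+$.
\end{proposition}

By \eqref{eq:phi}, the relation \eqref{eq:CGM} can be written in the two forms
\begin{equation}\label{eq:t}
z_1\varphi=t\,\varphi z_k+q^{-1}d_-z_1d_+,\qquad z_1\varphi=qt\,\varphi z_k+z_1d_+d_- .
\end{equation}
The first relation in \eqref{eq:z} says that $z_iS_i=S_iz_{i+1}+uz_i$. Iterating it, we obtain
\begin{equation}\label{eq:bern}
z_i^mR_i=R_iz_{i+1}^m+\frac uq\sum_{p=1}^mz_i^pz_{i+1}^{m-p}.
\end{equation}

Consider the operators $\Gamma_m=\Delta_{p_m}-z_1^m-\dots-z_k^m-1$ on $V_k$, and let $\gamma$ be a partition. On elements of positive degree, let $D_\gamma$ be the image of $m_\gamma$ under $p_m\mapsto\Gamma_m$. On constants, let $D_\gamma$ be multiplication by $\chi(\gamma=\emptyset)$. Thus $D_\gamma=\Delta'_{m_\gamma}$ on the part of $V_0$ of positive degree.

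\begin{lemma}\label{lem:D}
The operator $D_\gamma$ commutes with $T_i$, $z_i$ and $d_+$. Let $F\in V_k$ be homogeneous, with $k\geq1$, and let $L\in\{d_-,\varphi\}$. Then $D_\gamma LF$ is a (possibly empty) sum of terms $LD_\delta z_k^cF$ with $c\geq0$ and $c+|\delta|=|\gamma|$.
\end{lemma}

\begin{proof}
Symmetric polynomials in the $z_i$ commute with the $T_i$. Hence Proposition~\ref{prop:z} shows that $\Gamma_m$ commutes with $T_i$, $z_i$ and $d_+$, and that $\Gamma_mL=L(\Gamma_m+z_k^m)$ for $L=d_-$. By \eqref{eq:phi} the same identity holds for $L=\varphi$. If $F$ has positive degree, we conclude by \eqref{eq:branch}.

For $F=1=d_+^k1$ we have $\Gamma_mF=-F$ and $z_kF=d_+^{k-1}z_1d_+1=F$. So $\Gamma_mLF=0$, and $D_\gamma LF=\chi(\gamma=\emptyset)LF$.
\end{proof}

\section{Path operators}\label{sec:path}

Given a path $P$, write $d_-$, $\varphi$, $d_+$ for its north, diagonal and east steps, from left to right. The resulting word is an operator $d_P$ on $V_0$. We use the following theorem of Carlsson and Mellit, in the form given in \cite[Section~4]{DA}.

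\begin{theorem}\label{thm:CM}
For every path $P$ we have $G_P=d_P(1)$.
\end{theorem}

We now rescale the words in $d_-$ and $\varphi$. For $a=(a_1,\dots,a_k)\in\N^k$ with $k\geq1$, put
\[
c(a)=\#\{i:a_i>a_1\},\qquad a^-=(a_2,\dots,a_k),\qquad \rho a=(a_2,\dots,a_k,a_1+1).
\]
Define operators $E_a\colon V_k\to V_0$ by $E_\emptyset=\mathrm{id}$ and
\begin{equation}\label{eq:E}
E_ad_-=E_{(a,0)},\qquad E_a\varphi=q^{c(a)}E_{\rho a}.
\end{equation}
This is a valid recursion, because each nonempty sequence is either some $(a,0)$ or some $\rho a$, in exactly one way. The normalization is modelled on the nonsymmetric Hall--Littlewood polynomials, cf.\ \cite{BHMPS}.

\begin{lemma}\label{lem:ES}
Let $a\in\N^k$ and $1\leq i<k$, and let $\bar a$ be $a$ with the entries $a_i$ and $a_{i+1}$ exchanged. Then
\[
E_aS_i=\begin{cases}E_{\bar a}&\text{if }a_i>a_{i+1},\\ qE_a&\text{if }a_i=a_{i+1},\\ qE_{\bar a}+uE_a&\text{if }a_i<a_{i+1}.\end{cases}
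\]
\end{lemma}

\begin{proof}
The third case follows from the first and $S_i^2=uS_i+q$. So assume $a_i\geq a_{i+1}$, and use induction on $k+|a|$.

If $i\leq k-2$, move $S_i$ past the last letter of $E_a$ by \eqref{eq:pass}, and apply the inductive hypothesis. When that letter is $\varphi$, note that $c$ is unchanged by permuting entries other than the first.

Let $i=k-1$. If $a_{k-1}=a_k=0$, use $d_-^2S_{k-1}=qd_-^2$. If $a_{k-1}>a_k=0$, write $a=(\rho b,0)$. Then
\[
E_aS_{k-1}=q^{-c(b)}E_b\varphi d_-S_{k-1}=q^{-c(b)}E_bd_-\varphi=E_{\rho(b,0)}=E_{\bar a}.
\]
If $a_k\geq1$, write $a=\rho^2b$. Then $E_a=q^{-p}E_b\varphi^2$, where
\[
p=1+\#\{l>2:b_l>b_1\}+\#\{l>2:b_l>b_2\}
\]
is symmetric in $b_1$ and $b_2$. Now use $\varphi^2S_{k-1}=S_1\varphi^2$ and the inductive hypothesis.
\end{proof}

For two sequences $a,b$ of the same length, let
\[
\kappa(a,b)=\#\{i<j: a_i<a_j\text{ and }b_i\geq b_j\}.
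\]
We have
\begin{equation}\label{eq:kappa}
\kappa(a,b)\leq\kappa(a,a')+\kappa(a',b),\qquad \kappa(a,b)+c(b)=\kappa(\rho a,\rho b)+c(a).
\end{equation}
The inequality holds pair by pair. For the equality, applying $\rho$ changes the contribution of the entries in positions $1$ and $j$ by $\chi(b_j>b_1)-\chi(a_j>a_1)$, and changes nothing else.

The next lemma is \cite[Lemma~5.2]{DA} in iterated form, together with a lower bound on the powers of $q$ that occur.

\begin{lemma}\label{lem:Ed}
For $a\in\N^k$ with $k\geq1$, the operator $E_ad_+$ is an $\N[u]$-combination of the operators
\[
q^{c(a)+\kappa(a^-,b)}\,e_rE_b\qquad(r\geq0,\ b\in\N^{k-1}).
\]
\end{lemma}

\begin{proof}
We use induction on $k+|a|$. For $k=1$ we have $E_{(m)}d_+=d_-\varphi^md_+=e_{m+1}$. Let $k\geq2$.

If $a=(a',0)$, then \eqref{eq:phi} gives
\[
E_ad_+=E_{a'}d_+d_-+uq^{c(a')}E_{\rho a'}.
\]
The claim follows, since $c(a')=c(a)$, $\kappa(a^-,(b,0))=\kappa((a')^-,b)$ and $\kappa(a^-,\rho a')=0$.

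Otherwise write $a=(y,w,x+1)$, with $x,y\in\N$ and $w\in\N^{k-2}$. Put $n_x=c(x,w)$ and $n_y=c(y,w)$. Then $a^-=\rho(x,w)$ and $c(a)=n_y+\chi(x\geq y)$. By \eqref{eq:E}, \eqref{eq:plus} and Lemma~\ref{lem:ES},
\begin{align*}
E_ad_+&=q^{-n_x-\chi(x<y)}E_{(x,y,w)}S_1d_+\varphi\\
&=q^{-n_x-\chi(x<y)}\Big(q^{\chi(x\leq y)}E_{(y,x,w)}+\chi(x<y)\,uE_{(x,y,w)}\Big)d_+\varphi .
\end{align*}
Apply the inductive hypothesis to both summands, and then use $E_b\varphi=q^{c(b)}E_{\rho b}$. Since $c(y,x,w)=n_y+\chi(x>y)$, the first summand gives terms $e_rE_{\rho b}$ in which $q$ has exponent
\[
c(a)-n_x+\kappa((x,w),b)+c(b)=c(a)+\kappa(a^-,\rho b),
\]
by \eqref{eq:kappa}. The second summand occurs only for $x<y$. In that case $c(a)=n_y$ and $\kappa((x,w),(y,w))=n_x-n_y$, so the exponent is
\[
\kappa((y,w),b)+c(b)\geq n_y-n_x+\kappa((x,w),b)+c(b)=c(a)+\kappa(a^-,\rho b).\qedhere
\]
\end{proof}

Let $\cC_k$ be the set of $\N[u]$-combinations of the operators $e_\lambda E_a$, with $\lambda$ a partition and $a\in\N^k$. The point of the next statement is that it survives the factor $q^{1-j}$ in $\sigma_j=q^{1-j}S_{j-1}\cdots S_1$.

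\begin{proposition}\label{prop:cone}
For $1\leq i<k$ and $1\leq j\leq k$ we have
\[
\cC_kS_i\subseteq\cC_k,\qquad \cC_k\,\sigma_j\varphi\subseteq\cC_k,\qquad \cC_k\,\sigma_jd_+\subseteq\cC_{k-1}.
\]
Moreover $\cC_kd_-\subseteq\cC_{k+1}$ for all $k\geq0$.
\end{proposition}

\begin{proof}
The statements on $S_i$ and $d_-$ follow from Lemma~\ref{lem:ES} and \eqref{eq:E}. For the other two, by \eqref{eq:E} and Lemma~\ref{lem:Ed} it is enough to show that $E_a\sigma_j$ is an $\N[u]$-combination of the operators $q^{-c(b)}E_b$.

Let $c_i(b)=\#\{l>i:b_l>b_i\}$. We claim that $E_aR_{j-1}\cdots R_i$ is an $\N[u]$-combination of the $q^{-c_i(b)}E_b$, and we prove it by descending induction on $i$. The claim is clear for $i=j$. For the inductive step, apply Lemma~\ref{lem:ES} to $E_bR_{i-1}$:
\begin{itemize}
\item if $b_{i-1}>b_i$ we get $q^{-1}E_{\bar b}$, and $c_{i-1}(\bar b)=c_i(b)+1$;
\item if $b_{i-1}=b_i$ we get $E_b$, and $c_{i-1}(b)=c_i(b)$;
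\item if $b_{i-1}<b_i$ we get $E_{\bar b}+uq^{-1}E_b$, with $c_{i-1}(\bar b)=c_i(b)$ and $c_{i-1}(b)\geq c_i(b)+1$.
\end{itemize}
This proves the claim, and $i=1$ is the case that we need.
\end{proof}

\begin{remark}\label{rem:DA}
Taking $j=1$ shows that $d_P\in\cC_0$ for every path $P$. So $d_P$ is multiplication by $G_P$, and $G_P$ is an $\N[u]$-combination of the $e_\lambda$. These are the main results of \cite{DA}.
\end{remark}

\section{\texorpdfstring{$e$}{e}-positivity}\label{sec:pos}

We first describe the elements to which the operators in $\cC_k$ will be applied. Put
\[
g_\lambda:=e_\lambda[X/(1-t)],\qquad Y:=\varphi\sigma_k\quad\text{on }V_k\ (k\geq1).
\]
For a permutation $\tau\in\mathfrak{S}_k$, let $R_\tau$ be the product of the $R_i$ along a reduced word of $\tau$.

\begin{definition}
A \emph{state} in $V_k$ is an element of the form
\begin{equation}\label{eq:state}
R_\tau\,Y^{m_1}d_+\,Y^{m_2}d_+\cdots Y^{m_k}d_+\,g_\lambda\qquad(\tau\in\mathfrak{S}_k,\ m_i\geq0).
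\end{equation}
It is homogeneous of degree $|\lambda|+\sum_im_i$. We write $\cS_k$ for the set of $\N[u,t]$-combinations of states in $V_k$.
\end{definition}

The braid relations give $\sigma_kR_{i+1}=R_i\sigma_k$ for $i\leq k-2$, so $Y$ commutes with $R_2,\dots,R_{k-1}$. Also, $\sigma_1,\dots,\sigma_k$ correspond to the shortest representatives of the cosets in $\mathfrak{S}_k/(\mathfrak{S}_1\times\mathfrak{S}_{k-1})$. Hence, for $k\geq1$, the states in $V_k$ are exactly the elements
\begin{equation}\label{eq:rec}
\xi=\sigma_jY^md_+\eta\qquad(1\leq j\leq k,\ m\geq0,\ \eta\text{ a state in }V_{k-1}).
\end{equation}

\begin{lemma}\label{lem:phi}
We have $d_+\cS_{k-1}\subseteq\cS_k$ and $\varphi\cS_k\subseteq\cS_k$ for $k\geq1$.
\end{lemma}

\begin{proof}
The first inclusion is clear from \eqref{eq:rec}. For the second, let $\xi$ be as in \eqref{eq:rec}. If $j=k$, then $\varphi\xi=Y^{m+1}d_+\eta$. If $j<k$, then \eqref{eq:pass} and \eqref{eq:minus} give $\varphi\sigma_j=R_j\cdots R_2\varphi$ and $\varphi Y=R_1YR_1^{-1}\varphi$. Together with $\varphi d_+=qR_1d_+\varphi$, these give
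\[
\varphi\xi=q\,\sigma_{j+1}Y^md_+\varphi\eta,
\]
and we conclude by induction on $k$.
\end{proof}

To compute the action of the $z_i$ on states, we introduce for $k\geq1$ and $l\geq0$ the operators
\[
\Yh:=S_{k-1}^{-1}\cdots S_1^{-1}\varphi\colon V_k\to V_k,\qquad \iota_l:=\Yh^lz_k\sigma_kd_+\colon V_{k-1}\to V_k .
\]

\begin{lemma}\label{lem:iota}
For $1\leq j\leq k$ and $l\geq0$ we have $R_jR_{j+1}\cdots R_{k-1}\,\iota_l\,\cS_{k-1}\subseteq\cS_k$.
\end{lemma}

\begin{proof}
We claim that for $k\geq2$ the following maps into $V_k$ are equal:
\begin{equation}\label{eq:iota}
\iota_lR_i=R_i\iota_l\quad(i\leq k-2),\qquad \iota_ld_+=d_+\iota_l,\qquad \iota_l\varphi=\varphi R_{k-1}\iota_l .
\end{equation}
Let $l=0$. The first identity follows from \eqref{eq:pass} and $\sigma_kR_{i+1}=R_i\sigma_k$. For the others, \eqref{eq:pass}, \eqref{eq:plus}, \eqref{eq:z} and \eqref{eq:zplus} give
\begin{align*}
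\iota_0d_+&=z_kR_{k-1}\cdots R_2d_+^2=d_+z_{k-1}\sigma_{k-1}d_+=d_+\iota_0,\\
\iota_0\varphi&=q^{-1}z_kR_{k-1}\cdots R_2\varphi d_+=q^{-1}\varphi z_{k-1}\sigma_{k-1}d_+=\varphi R_{k-1}\iota_0 .
\end{align*}
To pass to general $l$, note that $\Yh$ commutes with $R_i$ for $i\leq k-2$ by \eqref{eq:pass} and the braid relations, that $\Yh d_+=d_+\Yh$ by \eqref{eq:plus}, and that by \eqref{eq:minus}
\[
\Yh\varphi R_{k-1}=q^{-1}S_{k-1}^{-1}\cdots S_2^{-1}\varphi^2=q^{-1}\varphi S_{k-2}^{-1}\cdots S_1^{-1}\varphi=\varphi R_{k-1}\Yh .
\]
This proves \eqref{eq:iota}. It follows that $\iota_lY=Y\iota_l$, and therefore, for $\tau\in\mathfrak{S}_{k-1}$,
\[
\iota_l\,R_\tau Y^{m_1}d_+\cdots Y^{m_{k-1}}d_+g_\lambda=R_\tau Y^{m_1}d_+\cdots Y^{m_{k-1}}d_+\,\varphi^lz_1d_+g_\lambda .
\]
By \eqref{eq:star},
\[
z_1d_+g_n=e_n\Big[\frac{X+uy_1}{1-t}+(1-q)y_1\Big]=d_+g_n+u\sum_{r=1}^nq^{r-1}(-y_1)^rd_+g_{n-r}.
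\]
Both $d_+$ and $z_1d_+$ are multiplicative on $V_0$, and $Y=\varphi=-y_1$ on $V_1$. So $\varphi^lz_1d_+g_\lambda$ is an $\N[u]$-combination of elements $Y^md_+g_\mu$. Finally, $R_j\cdots R_{k-1}R_\tau$ is a reduced product, because $\tau\in\mathfrak{S}_{k-1}$.
\end{proof}

The next lemma is the step that removes a variable $z_j$.

\begin{lemma}\label{lem:crux}
If $\xi=\sigma_jY^md_+\eta$ is a state in $V_k$ as in \eqref{eq:rec}, then
\[
z_j\xi\in q^{k-j}\big(\cS_k+d_-\cS_{k+1}\big).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:z} we have
\begin{equation}\label{eq:zj}
z_j\sigma_j=q^{k-j}R_j\cdots R_{k-1}\,z_k\sigma_k .
\end{equation}
In particular $z_k\sigma_k=S_{k-1}^{-1}\cdots S_1^{-1}z_1$ and $z_1d_+=S_1\cdots S_k\iota_0$ on $V_k$. The first identity in \eqref{eq:t} now gives
\[
z_k\sigma_k\,Y=t\,\Yh z_k\sigma_k+d_-R_k\iota_0\sigma_k .
\]
The second identity in \eqref{eq:minus} gives $\Yh d_-R_k=d_-R_k\Yh$ on $V_{k+1}$. Iterating, we find
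\begin{equation}\label{eq:cut}
z_k\sigma_kY^md_+\eta=t^m\iota_m\eta+\sum_{l=0}^{m-1}t^l\,d_-R_k\iota_l\big(\sigma_kY^{m-1-l}d_+\eta\big).
\end{equation}
The elements in parentheses are states in $V_k$. Multiply on the left by $R_j\cdots R_{k-1}$, which commutes with $d_-$, and use \eqref{eq:zj} and Lemma~\ref{lem:iota}.
\end{proof}

We write $z^a=z_1^{a_1}\cdots z_k^{a_k}$.

\begin{proposition}\label{prop:main}
Let $E\in\cC_k$, let $\gamma$ be a partition, let $a\in\N^k$, and let $\xi$ be a state in $V_k$. Then
\begin{equation}\label{eq:expr}
E\,D_\gamma z^a\xi
\end{equation}
is shifted $e$-positive. If $\lambda=\emptyset$ in \eqref{eq:state}, then its coefficients lie in $\N[u,t]$.
\end{proposition}

\begin{proof}
We use induction on the \emph{size} $2\deg\xi+k+|a|+|\gamma|$ of the expression \eqref{eq:expr}.

Let $k=0$, so that $\xi=g_\lambda$. For $\lambda=\emptyset$ there is nothing to prove. Otherwise let $n$ be a part of $\lambda$. From $X/(1-t)=X+tX/(1-t)$ and Proposition~\ref{prop:rel} we get
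\begin{equation}\label{eq:start}
g_\lambda=\frac1{1-t^n}\sum_{r=1}^nt^{n-r}\,d_-\big(Y^{r-1}d_+(g_{n-r}\,g_{\lambda\setminus n})\big).
\end{equation}
Here $d_-$ is applied to states in $V_1$ of degree $|\lambda|-1$. Moving $D_\gamma$ past $d_-$ by Lemma~\ref{lem:D}, and using $Ed_-\in\cC_1$, we obtain expressions of smaller size.

Now let $k\geq1$, and write $\xi=\sigma_jY^md_+\eta$ as in \eqref{eq:rec}.

\smallskip
\emph{Case 1: $a_j\geq1$.} We show that \eqref{eq:expr} is $q^{k-j}$ times a shifted $e$-positive function. Write $z^a=z^bz_j$. By Lemma~\ref{lem:crux}, the expression \eqref{eq:expr} is $q^{k-j}$ times an $\N[u,t]$-combination of terms
\[
ED_\gamma z^b\xi'\qquad\text{and}\qquad ED_\gamma d_-z^{(b,0)}\xi'',
\]
where $\xi'\in V_k$ and $\xi''\in V_{k+1}$ are states of degrees $\deg\xi$ and $\deg\xi-1$. Terms of the first kind have smaller size. By Lemma~\ref{lem:D}, those of the second kind are sums of expressions of smaller size with $Ed_-\in\cC_{k+1}$ in place of $E$.

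\smallskip
\emph{Case 2: $a_j=0$.} Let $a'\in\N^{k-1}$ be $a$ with its $j$-th entry deleted. Move $R_{j-1},\dots,R_1$ in turn to the left of $z^a$, using \eqref{eq:bern}. The result is
\begin{equation}\label{eq:sort}
z^a\sigma_j=\sigma_jz^{(0,a')}+\sum_{i=1}^{j-1}uq^{i-j}S_{j-1}\cdots S_{i+1}\sum_bz^b\sigma_i ,
\end{equation}
where the inner sum is over certain $b\in\N^k$ with $|b|=|a|$ and $b_i\geq1$. A term of the double sum contributes
\[
uq^{i-j}\,(ES_{j-1}\cdots S_{i+1})\,D_\gamma z^b\,(\sigma_iY^md_+\eta).
\]
Apart from the scalar, this is an expression of the same size as \eqref{eq:expr} that falls under Case~1. That case supplies a factor $q^{k-i}$, so the total power of $q$ is $q^{k-j}$. Since $j\leq k$, the contribution is shifted $e$-positive.

By \eqref{eq:z}, \eqref{eq:zplus} and Lemma~\ref{lem:D}, the first term of \eqref{eq:sort} contributes
\[
(E\sigma_jd_+)\,D_\gamma z^{a'}\eta\quad\text{if }m=0,
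\]
and otherwise it contributes a sum of terms
\[
(E\sigma_j\varphi)\,D_\delta z^{(a',c)}\,(\sigma_kY^{m-1}d_+\eta)\qquad(c+|\delta|=|\gamma|).
\]
By Proposition~\ref{prop:cone} these are again expressions of the form \eqref{eq:expr}, and their size is smaller. This completes the induction.

\smallskip
If $\lambda=\emptyset$, then all the states that occur have $\lambda=\emptyset$. So \eqref{eq:start} is never used, and all the scalars lie in $\N[u,t]$.
\end{proof}

We come to the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ and $H$ be vertical strip LLT polynomials, not both equal to $1$, with $H$ aligned. Let $f$ be monomial positive. Then
\[
\Delta'_f\Big(H[X]\,G\Big[\frac X{1-t}\Big]\Big)\qquad\text{and}\qquad\Delta_f\Big(H[X]\,G\Big[\frac X{1-t}\Big]\Big)
\]
are shifted $e$-positive. For $G=1$, their coefficients in the elementary basis lie in $\N[q-1,t]$.
\end{theorem}

\begin{proof}
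By \eqref{eq:branch} we have $\Delta_{m_\gamma}=\sum_c\Delta'_{m_{\gamma\setminus c}}$, so it suffices to consider $\Delta'_{m_\gamma}=D_\gamma$. By Remark~\ref{rem:DA}, the function $G[X/(1-t)]$ is an $\N[u]$-combination of the $g_\lambda$.

Let $H=G_P$, where $P$ is aligned and has $k$ north steps. Then $d_P$ is $d_-^k$ followed by a word in $\varphi$ and $d_+$. By Remark~\ref{rem:DA} and Lemma~\ref{lem:phi},
\[
Hg_\lambda=d_Pg_\lambda\in d_-^k\cS_k .
\]
By Lemma~\ref{lem:D}, $D_\gamma(Hg_\lambda)$ is an $\N[u,t]$-combination of terms $d_-^kD_\delta z^a\xi$ with $\xi$ a state. Since $d_-^k\in\cC_k$, Proposition~\ref{prop:main} applies. If $G=1$, only $\lambda=\emptyset$ occurs.
\end{proof}

\begin{example}
Write $e_3=d_-\varphi^2d_+1$. Moving $D_{(1)}$ to the right gives
\[
\Delta'_{e_1}e_3=d_-z_1\varphi^2d_+1+d_-\varphi z_1\varphi d_+1 .
\]
By \eqref{eq:cut} with $k=1$,
\begin{align*}
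d_-z_1\varphi^2d_+1&=t^2e_3+d_-^2\varphi d_+^21+t\,d_-^2d_+\varphi d_+1=t^2e_3+(q+t)(e_{21}+ue_3),\\
d_-\varphi z_1\varphi d_+1&=te_3+d_-\varphi d_-d_+^21=te_3+(e_{21}+ue_3).
\end{align*}
Hence $\Delta'_{e_1}e_3=(1+q+t)(e_{21}+ue_3)+(t+t^2)e_3$.
\end{example}

\section{Some consequences and limits}\label{sec:cons}

Let $M=(1-q)(1-t)$. On symmetric functions of positive degree, let $\Pi=\sum_{r\geq0}(-1)^r\Delta'_{e_r}$. The operator of Iraci and Romero is $\Xi F=M\Delta_{e_1}\Pi\,F[X/M]$. The next statement is their conjecture for hooks.

\begin{corollary}
Let $f$ be monomial positive and $n\geq1$. Then $\Delta'_fe_n$ and $\Delta_fe_n$ have coefficients in $\N[q-1,t]$ in the elementary basis. The same holds for $\Delta_f\Xi s_\lambda$, for every hook $\lambda\vdash n$.
\end{corollary}

\begin{proof}
The first statement is Theorem~\ref{thm:main} with $H=e_n$ and $G=1$. For the second we use three standard identities \cite[Chapter~2]{Hag}, in which $w_\mu$ is the usual normalizing factor:
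\[
s_\lambda[X/M]=\sum_{\mu\vdash n}\langle\Ht_\mu,s_{\lambda'}\rangle\frac{\Ht_\mu}{w_\mu},\qquad e_n=M\Delta_{e_1}\Pi\sum_{\mu\vdash n}\frac{\Ht_\mu}{w_\mu},\qquad\langle\Ht_\mu,s_{(n-r,1^r)}\rangle=e_r[B_\mu-1].
\]
They give $\Xi s_\lambda=\Delta'_{e_r}e_n$ for $\lambda'=(n-r,1^r)$. So $\Delta_f\Xi s_\lambda=\Delta'_he_n$ with $h=f[X+1]\,e_r[X]$, which is monomial positive.
\end{proof}

\begin{remark}
The only property of $G$ used in Theorem~\ref{thm:main} is that it is an $\N[u]$-combination of the $e_\lambda$. By \cite[Theorem~B]{AD}, the theorem therefore also holds when $G$ is a circular vertical strip LLT polynomial.
\end{remark}

We end with the two counterexamples announced in the introduction. Both come from the action of $z=z_1$ on $V_1$. Let $[m]=(q^m-t^m)/(q-t)$, and define
\[
C(v)=\sum_{m\geq0}C_mv^m=\frac{1-v}{(1-qv)(1-tv)},\qquad A(v)=\sum_{m\geq0}A_mv^m=(1-qtv)\,C(v).
\]
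Thus $C_m=[m+1]-[m]$, and $A_m=u(1-t)[m]$ for $m\geq1$. The second identity in \eqref{eq:t}, together with \eqref{eq:star}, gives for $g\in\Lambda$
\begin{equation}\label{eq:V1}
z\varphi^md_+g=\sum_{j=0}^m(qt)^j\varphi^jzd_+(e_{m-j}g),\qquad zd_+e_n=\sum_{i=0}^nA_i\,\varphi^id_+e_{n-i}.
\end{equation}

\begin{example}
The function $e_1^2$ is a vertical strip LLT polynomial that is not aligned. By Proposition~\ref{prop:z} and \eqref{eq:V1},
\[
\Delta'_{e_1}e_1^2=d_-zd_+e_1=e_1^2+u(1-t)e_2 .
\]
So in Theorem~\ref{thm:main} we can drop neither the hypothesis on $H$ nor the substitution in $G$.
\end{example}

On $V_1$ we have $\Delta_{p_m}\varphi=\varphi\Delta_{p_m}+z^m\varphi$. Hence $\Delta'_fe_n$ is the image of $f(x_1,\dots,x_{n-1})$ under the linear map
\[
x^a\longmapsto N_a:=d_-\,z^{a_1}\varphi\,z^{a_2}\varphi\cdots z^{a_{n-1}}\varphi\,d_+1 .
\]
One might hope that each $N_a$ is already shifted $e$-positive. This is not so.

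\begin{proposition}
There are $n$ and $a\in\{0,1\}^{n-1}$ such that $N_a$ is not shifted $e$-positive.
\end{proposition}

\begin{proof}
For positive integers $b_1,\dots,b_{r+1}$, the function
\[
F=d_-\varphi^{b_{r+1}-1}\,z\varphi^{b_r}\cdots z\varphi^{b_1}d_+1
\]
is some $N_a$ with entries in $\{0,1\}$. Expand it by \eqref{eq:V1}, recalling that $zd_+$ is multiplicative. The $i$-th $z$ from the right creates an elementary symmetric function, which we call the $i$-th factor, and $d_-$ creates the last factor. At the $j$-th $z$, for each $i\leq j$, the $i$-th factor passes some amount $m$ of its degree to the $(j+1)$-st factor. The weight of this transfer is $C_m$ if $i=j$, and $A_m$ if $i<j$. We obtain a formula of Tesler matrix type, cf.\ \cite{GN}:
\[
F=\sum_{\beta\in\N^r}K_\beta\prod_{i=1}^{r+1}e_{b_i-\beta_i+\beta_{i-1}},\qquad\sum_\beta K_\beta v^\beta=\prod_{i=1}^rC(v_i)\prod_{1\leq i<j\leq r}A(v_iv_{i+1}\cdots v_j),
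\]
where $\beta_0=\beta_{r+1}=0$.

Take $r=15$, $\beta=(1^7,7,1^7)$ and $b_i=8i+\beta_i-\beta_{i-1}$. The coefficient of $e_8e_{16}\cdots e_{128}$ in $F$ is then $K_\beta$. Indeed, any other ordering of these factors would require a negative exponent at the first position where it differs from the increasing one.

The coefficient of $v_1\cdots v_m$ in the product above is $C_m$, because $\big(1-C_1v-A_1v^2/(1-v)\big)^{-1}=C(v)$. Also $C_0+\dots+C_6=[7]$. Now sort the contributions to $K_\beta$ by the intervals $\{i,\dots,j\}\ni8$ with $i<j$ that they use. There may be no such interval, one that ends or starts at $8$, one of each kind, or one with $8$ in its interior. This gives
\[
K_\beta=C_7^3+2A_1[7]\,C_7C_6+A_1^2[7]^2C_5+A_1[7]^2C_6 .
\]
Put $s=1/t$ and $h=s/(1-s)$. Then $t^{-m}C_m\equiv(1-uh)^{-1}$ modulo $s^{m+1}$, and $t^{-6}[7]\equiv(1-s)^{-1}(1-uh)^{-1}$ modulo $s^7$. Therefore
\[
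t^{-21}K_\beta\equiv\frac{(1-us)^2-ush}{(1-uh)^3}\pmod{s^8}.
\]
The coefficient of $u^6$ on the right is
\[
28h^6-42sh^5+15s^2h^4-21sh^6\equiv s^6-3s^7\pmod{s^8}.
\]
So the coefficient of $u^6t^{14}$ in $K_\beta$ is $-3$.
\end{proof}

\end{document}
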